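\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{$L^p$ Sobolev regularity for Radon-like transforms of various codimension without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using resolution of singularities, Greenblatt [G1] proved $L^p$ Sobolev estimates for a class of averaging operators over real analytic surfaces of any codimension. We give a short proof of his theorem in which no function is monomialized. The only nonlinear change of variables is a shear, and the two inequalities needed in the sheared coordinates are checked along curves.
\end{abstract}

\section{Background and the statement of Theorem 1.1.}

Fix integers $m \geq 1$ and $n \geq 2$ and a ball $U$ centered at the origin of $\R^m$. Let $\gamma = (\gamma_1,\dots,\gamma_n)$ have nonconstant real analytic components on $U$, with $\gamma(0) = 0$. Our hypothesis on $\gamma$ is that for each $i < n$,
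\[ \gamma_{i+1}(t)/\gamma_i(t) \to 0 \quad \text{as } t \to 0 \text{ with } \gamma_i(t) \neq 0. \tag{1.1} \]
The operator to be studied is
\[ Tf(x) = \int_{\R^m} f(x - \gamma(t))K(t)\,dt. \tag{1.2} \]
To describe the kernel, fix $a_1,\dots,a_m \in [0,1)$ and put $w(t) = |t_1|^{-a_1}\cdots|t_m|^{-a_m}$. We take $K$ to be supported in $U$ and $C^1$ off the coordinate hyperplanes, where it satisfies
\[ |K(t)| \leq Cw(t), \qquad |\partial_{t_j}K(t)| \leq C\,\frac{w(t)}{|t_j|} \quad (1 \leq j \leq m). \tag{1.3} \]
The gain in regularity is governed by the number
\[ s_0 = \sup\{s : |\gamma_n|^{-s}w \text{ is integrable on some neighborhood of } 0\}. \tag{1.4} \]
Since $w$ is locally integrable and $|\gamma_n(t)| \leq C|t|$ near $0$, we have $0 \leq s_0 \leq m$. Let $L^p_\beta$ denote the usual Sobolev (Bessel potential) space on $\R^n$. We will prove the following, which is the main theorem of [G1].

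\begin{theorem}
{\bf 1)} Denote by $A$ the interior of the triangle with vertices $(0,0)$, $(1,0)$, $(\frac12,\frac1n)$. The origin has a neighborhood $V$ such that, for every $K$ supported in $V$, the operator $T$ maps $L^p$ boundedly into $L^p_\beta$ whenever $(\frac1p,\beta) \in A$ and $\beta < s_0$.

\noindent {\bf 2)} Assume that $s_0 < 1$, that $K \geq 0$, and that for some $C_1 > 0$ one has $K > C_1w$ off the coordinate hyperplanes in a neighborhood $W$ of the origin. If $T$ maps $L^p$ boundedly into $L^p_\beta$ for some $1 < p < \infty$, then $\beta \leq s_0$.
\end{theorem}

\noindent {\bf Example.}

Let $m = 2$, $a_1 = a_2 = 0$, and $\gamma_i(t) = t_1^{i-1}(t_2 - t_1^2)^L$ with $L > n$. Then $s_0 = \frac1L$, and the theorem is sharp up to the endpoint for $\frac{n}{2L} < \frac1p < 1 - \frac{n}{2L}$. The set where $|\gamma_n|$ is small runs along a parabola and fills little of the dyadic rectangles that the parabola crosses. The difficulty in general is to exploit oscillation without losing the small measure of such a set. Here the shear $t_2 \mapsto t_2 - t_1^2$ does this, and we will see that shears always suffice.

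\medskip
\noindent {\bf Some history.}

Sharp Sobolev estimates for averages over plane curves were obtained in [Gr], [C] and [Se], and hypersurfaces are treated in [G2] and [G3]. The proof of Theorem 1.1 in [G1] monomializes $\gamma$, the coordinate functions and the Jacobian by resolution of singularities. It then performs a second blowup and a further localization, estimates an analytic family of operators in the new coordinates, and returns to the old ones to apply an asymptotic expansion for sublevel set measures. We need none of these steps. In place of resolution of singularities we quote four general properties of an o-minimal structure, none of which gives a normal form for functions of several variables.

Several ideas below come from earlier work. Combining a Vandermonde determinant with Van der Corput's lemma is from [G1], and Section 3 is a variant of the sharpness argument there. Interpolation on each dyadic piece separately is used in [G3]. Sheared coordinates on cells are familiar from the preparation theorem for subanalytic functions [P] [LR], which we do not use, and are applied to volumes in [MaSh]. The proof of $(2.6)$ is modeled on the curve selection proof of the inequality $|f(t)| \leq C|t||\nabla f(t)|$ of Bochnak and \L ojasiewicz [Bo\L]. O-minimality has been applied to oscillatory integrals in [ClM] and [BGZZ], and the reduction to directional derivatives follows [St, Ch.~VIII, \S 2.2].

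\section{The proof of part 1 of Theorem 1.1.}

\subsection{Overview of argument.}

We write $T$ as an integral, over a parameter $u$, of averages over the sets $E_u$ on which $|\gamma_n|, |t_1|,\dots,|t_m|$ have prescribed sizes. A shear $t \mapsto v$ moves each piece of $E_u$ into the region $|v_1\cdots v_m| \leq |E_u|$. So a dyadic box in $v$ that meets this piece has volume at most $|E_u|$, and nothing is lost by estimating box by box. The shear depends on $u$, so we keep $u$ among the variables of integration. Testing along curves shows that the phase is of type at most $n$ in the variables $(u,v)$. Van der Corput's lemma and a geometric series finish the proof.

We will use the following terminology. The {\it definable} sets form the smallest family of subsets of Euclidean spaces that is closed under finite unions, complements, products and coordinate projections, and that contains the semialgebraic sets, the graphs of real analytic functions restricted to compact cubes, and the graphs of the powers $r^b$ on $(0,\infty)$, $b \in \R$. A function is definable if its graph is. Anything described by finitely many definable functions, inequalities and quantifiers over $\R$ is again definable; this includes compositions, inverses, derivatives and suprema. A bounded {\it open cell} is, inductively, an open interval or a set
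\[ \{(\xi,r) : \xi \in X',\ g_1(\xi) < r < g_2(\xi)\}, \]
where $X'$ is a bounded open cell and $g_1 < g_2$ are bounded definable $C^n$ functions on $X'$.

The definable sets form a polynomially bounded o-minimal structure [M], and so have the following standard properties [DM, \S 4].

\begin{itemize}
\item[(F1)] If $h$ is a definable function on a bounded definable set $X$, then up to a null set $X$ is a finite disjoint union of open cells on each of which $h$ is $C^n$.
\item[(F2)] If $X \subset \R^k \times \R$ is definable, there is an $N$ such that every slice $\{r : (\xi,r) \in X\}$ is a union of at most $N$ points and intervals.
\item[(F3)] If $X \subset (0,1) \times \R^k$ is definable and projects onto $(0,1)$, then $X$ contains the graph of a definable map $(0,1) \to \R^k$.
\item[(F4)] A definable function $g$ on $(0,1)$ either vanishes for all small $r$, or is $C^n$ for small $r$ and satisfies $g(r)/r^b \to c$ as $r \to 0$, for some real $b$ and $c \neq 0$.
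\end{itemize}

Let $D = r\frac{d}{dr}$. In the second case of (F4), the definable function $Dg/g$ has a limit in $[-\infty,\infty]$ as $r \to 0$. By l'H\^opital's rule this limit equals $\lim \log|g|/\log r = b$. The same reasoning applies to $Dg, D^2g,\dots$ unless they vanish near $0$, and we get
\[ D^kg = (b^k + o(1))\,g \qquad (1 \leq k \leq n). \tag{2.1} \]

\subsection{Sheared coordinates.}

\begin{lemma}
Let $h(u,t)$ be a bounded positive definable function on a definable set $X \subset (-1,1)^k \times (-1,1)^m$, extended by zero off $X$. Up to a null set, $X$ is a finite disjoint union of open definable sets, on each of which there are definable $C^n$ functions
\[ v_j = t_j - \theta_j(u,t_1,\dots,t_{j-1}) \qquad (1 \leq j \leq m) \]
satisfying $0 < |v_j| < 2$ and
\[ h(u,t)\,|v_1\cdots v_m| \leq \int_{\R^m} h(u,t')\,dt'. \tag{2.2} \]
\end{lemma}

\begin{proof}
We induct on $m$. When $m = 0$ both sides of $(2.2)$ are $h(u)$, and (F1) gives the decomposition. Let $m \geq 1$ and write $t = (\bar t,t_m)$. Apply (F1) to $h$, and then to the sign of $\partial_{t_m}h$. Restricting $h$ to a subset only decreases the right side of $(2.2)$. So we may assume that $X$ is an open cell
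\[ X = \{(u,\bar t,t_m) : (u,\bar t) \in X',\ g_1(u,\bar t) < t_m < g_2(u,\bar t)\} \]
on which $\partial_{t_m}h$ has constant sign. Take $\theta_m = g_1$ if $\partial_{t_m}h \leq 0$, and $\theta_m = g_2$ otherwise. Then $h(u,\bar t,\cdot) \geq h(u,t)$ on the interval between $\theta_m$ and $t_m$. Hence
\[ H(u,\bar t) := \sup_{g_1 < t_m < g_2} h(u,t)\,|t_m - \theta_m(u,\bar t)| \leq \int_\R h(u,\bar t,r)\,dr. \]
The function $H$ is bounded, positive and definable on $X'$. The induction hypothesis gives a decomposition of $X'$, hence of $X$, and functions $v_1,\dots,v_{m-1}$ for which
\[ h\,|v_1\cdots v_m| \leq H\,|v_1\cdots v_{m-1}| \leq \int_{\R^{m-1}} H(u,\cdot) \leq \int_{\R^m} h(u,\cdot). \qedhere \]
\end{proof}

We may assume $s_0 > 0$, since otherwise part 1 asserts nothing. The zero set of each $\gamma_i$ is nowhere dense. So by $(1.1)$ and continuity there is an open cube $Q \subset (-1,1)^m$, centered at $0$ and with closure in $U$, on which $|\gamma_n| \leq \dots \leq |\gamma_1| < 1$. For $u = (u_0,\dots,u_m) \in (0,1)^{m+1}$ let
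\[ E_u = \{t \in Q : u_0 < |\gamma_n(t)| < 2u_0,\ \ u_j < |t_j| < 2u_j \text{ for } 1 \leq j \leq m\}, \]
and let $E = \{(u,t) : t \in E_u\}$. For almost every $t \in Q$, the set $\{u : t \in E_u\}$ has measure $(\log 2)^{m+1}$ with respect to $du/(u_0\cdots u_m)$. Thus if $K$ is supported in $Q$,
\[ Tf(x) = (\log 2)^{-m-1}\int_E f(x - \gamma(t))K(t)\,\frac{du\,dt}{u_0\cdots u_m}. \tag{2.3} \]

Apply Lemma 2.1 with $X = E$ and $h = 1$. There are finitely many pieces, so it is enough to treat the contribution of one of them to $(2.3)$. On this piece
\[ |v_1\cdots v_m| \leq |E_u|. \tag{2.4} \]
The map $(u,t) \mapsto (u,v)$ is triangular with ones on the diagonal. It is therefore a definable $C^n$ diffeomorphism, with Jacobian $1$, from the piece onto an open set $\Omega \subset \R^{2m+1}$. We write $y = (y_0,\dots,y_{2m}) = (u,v)$, regard $t$ as a function of $y \in \Omega$, and put
\[ \phi_\lambda(y) = \lambda\cdot\gamma(t(y)) \qquad (\lambda \in \R^n). \]
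Note that $0 < |y_l| < 2$ on $\Omega$ for every $l$.

\begin{lemma}
There are $\delta, C > 0$ such that at each $y \in \Omega$ with $|t(y)| < \delta$ we have
\[ w(t)\,|v_1\cdots v_m| \leq Cu_0^{s_0} \tag{2.5} \]
and
\[ u_0|\lambda| \leq C\sum_{1 \leq |\alpha| \leq n}|y^\alpha\partial_y^\alpha\phi_\lambda(y)| \quad \text{for all } \lambda \in \R^n. \tag{2.6} \]
\end{lemma}

\begin{proof}
Suppose that one of the two statements fails for all $\delta$ and $C$. By (F3) there is a definable curve $y(r)$ in $\Omega$, $0 < r < 1$, such that $|t(y(r))| < r$ and this statement fails at $y(r)$ with $C = 1/r$. We evaluate all quantities along the curve and let $r \to 0$.

Suppose the statement is $(2.5)$, and let $0 < s < s_0$. Each $t' \in E_u$ satisfies $|t_j'| < 2|t_j|$ for all $j$, so that $|t'| < 2r$ and $w(t) \leq 2^mw(t')$. By $(2.4)$ and the definition of $s_0$,
\[ \frac{u_0^{s_0}}{r} < w(t)|E_u| \leq 2^m\int_{E_u}w \leq 2^m(2u_0)^s\int_{|t'| < 2r}|\gamma_n(t')|^{-s}w(t')\,dt' = O(u_0^s). \]
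Thus $u_0^{s_0 - s} = O(r)$. But by (F4), $u_0$ is comparable to a fixed power $r^b$. This is a contradiction once $s$ is so close to $s_0$ that $(s_0 - s)b < 1$.

Suppose the statement is $(2.6)$, and let $g_i(r) = \gamma_i(t(y(r)))$. Since $|g_i| \geq |g_n| > u_0 > 0$, each $|g_i|$ is comparable to a power $r^{b_i}$. From $\gamma_1(0) = 0$ and $(1.1)$ we get $0 < b_1 < \dots < b_n$. By $(2.1)$,
\[ D^k[\phi_\lambda(y(r))] = \sum_{i=1}^n (b_i^k + o(1))\,\lambda_ig_i(r) \qquad (1 \leq k \leq n), \]
where the $o(1)$ terms do not involve $\lambda$. The Vandermonde matrix $(b_i^k)_{k,i=1}^n$ is invertible. So for small $r$ and all $\lambda$,
\[ u_0|\lambda| \leq \sum_{i=1}^n|\lambda_ig_i(r)| \leq C\sum_{k=1}^n\big|D^k[\phi_\lambda(y(r))]\big|. \]
By the chain rule, $D^k[\phi_\lambda(y(r))]$ is a sum of terms
\[ (\partial_{y_{l_1}}\cdots\partial_{y_{l_q}}\phi_\lambda)\ D^{k_1}y_{l_1}\cdots D^{k_q}y_{l_q}, \qquad q \geq 1,\quad k_i \geq 1,\quad k_1 + \dots + k_q = k. \]
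By $(2.1)$ again, $D^{k_i}y_{l_i} = O(|y_{l_i}|)$. Hence $(2.6)$ holds at $y(r)$ for all small $r$, with a constant independent of $r$. This contradicts the choice of the curve.
\end{proof}

Let $V = \{t : |t| < \delta\}$, where $\delta$ is small enough that $V \subset Q$ and that Lemma 2.2 holds on each of the finitely many pieces. This $V$ does not depend on $K$, $p$ or $\beta$. From now on $K$ is supported in $V$.

\subsection{$L^2$ estimates.}

We cut $\Omega$ into dyadic boxes. For $\rho = (\rho_0,\dots,\rho_{2m})$ with entries of the form $\pm 2^j$, $j \in \mathbb{Z}$, write $\rho z = (\rho_0z_0,\dots,\rho_{2m}z_{2m})$ and
\[ Z_\rho = \{z \in [1,2)^{2m+1} : \rho z \in \Omega,\ t(\rho z) \in V\}. \]
We consider only those $\rho$ for which $Z_\rho$ is nonempty. Then $\rho_0,\dots,\rho_m \in (0,1)$ and all $|\rho_l| < 2$. Set
\[ w_\rho = \rho_1^{-a_1}\cdots\rho_m^{-a_m}, \qquad R_\rho = |\rho_{m+1}\cdots\rho_{2m}|, \qquad M_\rho = w_\rho R_\rho. \]
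On $Z_\rho$ we have $\rho_j < |t_j| < 4\rho_j$ for $1 \leq j \leq m$, so $w(t)$ is comparable to $w_\rho$. The part of the integral in $(2.3)$ coming from $\Omega$ is $\sum_\rho T_\rho f(x)$, where
\[ T_\rho f(x) = R_\rho\int_{Z_\rho}f\big(x - \gamma(t(\rho z))\big)\,\psi(z)\,dz, \qquad \psi(z) = \frac{K(t(\rho z))}{z_0\cdots z_m}. \]
Thus $T_\rho f = f * \sigma_\rho$ for a measure $\sigma_\rho$ of total variation at most $CM_\rho$. Here and below, constants are independent of $\rho$ and $\lambda$.

We use Van der Corput's lemma in the following form [St, pp.~332--334]. If $\Phi$ is a real function of class $C^{\max(k,2)}$ on an interval $I$, with $\Phi'$ monotone and $|\Phi^{(k)}| \geq \Lambda > 0$, and if $\psi$ is $C^1$, then
\[ \Big|\int_I e^{-i\Phi}\psi\Big| \leq c_k\Lambda^{-1/k}\Big(\sup_I|\psi| + \int_I|\psi'|\Big). \tag{2.7} \]

\begin{lemma}
For all $\lambda \in \R^n$ we have $|\widehat{\sigma_\rho}(\lambda)| \leq CM_\rho(1 + \rho_0|\lambda|)^{-1/n}$.
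\end{lemma}

\begin{proof}
We may assume that $\Lambda = \rho_0|\lambda| \geq 1$. With $\Phi(z) = \phi_\lambda(\rho z)$ we have
\[ \widehat{\sigma_\rho}(\lambda) = R_\rho\int_{Z_\rho}e^{-i\Phi}\psi\,dz, \]
and $(2.6)$ gives $\sum_{1 \leq |\alpha| \leq n}|\partial^\alpha\Phi| \geq c\Lambda$ on $Z_\rho$. Write $\partial_\omega = \omega\cdot\nabla_z$. The coefficients of the polynomial $\omega \mapsto \partial_\omega^k\Phi(z)$ are fixed positive multiples of the $\partial^\alpha\Phi(z)$ with $|\alpha| = k$. A polynomial of degree at most $n$ is determined by its values on the grid $G = \{1,\dots,n+1\}^{2m+1}$. Consequently, at each $z \in Z_\rho$,
\[ |\partial_\omega^k\Phi(z)| \geq c'\Lambda \quad \text{for some } \omega \in G \text{ and } 1 \leq k \leq n. \]

Partition $Z_\rho$ according to the first such pair $(\omega,k)$ in a fixed ordering, and further according to the signs of $\partial_\omega^2\Phi, \partial_\omega t_1,\dots,\partial_\omega t_m$. There are boundedly many parts. Each is described by a condition that is definable jointly in $(z,\rho,\lambda)$, with $\rho$ regarded as a real parameter. By (F2), a line in the direction $\omega$ meets the part in at most $N$ points and intervals, with $N$ independent of $\rho$, $\lambda$ and the line.

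On such an interval $I$ the functions $\partial_\omega\Phi, t_1,\dots,t_m$ are monotone. Since $\rho_j < |t_j| < 4\rho_j$, we get $\int_I|\partial_\omega t_j|/|t_j| \leq \log 4$. So $(1.3)$ and the chain rule give
\[ \sup_I|\psi| + \int_I|\partial_\omega\psi| \leq Cw_\rho. \]
By $(2.7)$, the integral of $e^{-i\Phi}\psi$ over $I$ is $O(w_\rho\Lambda^{-1/k}) = O(w_\rho\Lambda^{-1/n})$. Integrating over the lines in the direction $\omega$ that meet $[1,2)^{2m+1}$, and adding over the parts, proves the lemma.
\end{proof}

\subsection{The end of the proof of part 1 of Theorem 1.1.}

The bound on the total variation of $\sigma_\rho$, and Lemma 2.3 with Plancherel's theorem, give
\[ \|T_\rho\|_{L^q \to L^q} \leq CM_\rho \quad (1 < q < \infty), \qquad \|T_\rho\|_{L^2 \to L^2_{1/n}} \leq CM_\rho\,\rho_0^{-1/n}. \]
Let $(\frac1p,\beta) \in A$ and $\vartheta = n\beta$. Then $0 < \frac\vartheta2 < \frac1p < 1 - \frac\vartheta2$, so $\frac1p = \frac{1-\vartheta}{q} + \frac\vartheta2$ for some $1 < q < \infty$. The complex interpolation space $[L^q,L^2_{1/n}]_\vartheta$ is $L^p_\beta$ [BeL, Theorem 6.4.5]. Therefore
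\[ \|T_\rho\|_{L^p \to L^p_\beta} \leq CM_\rho\,\rho_0^{-\beta}. \tag{2.8} \]

It remains to sum in $\rho$. Let $P_\rho = \rho_1\cdots\rho_m$ and $a = \max_j a_j < 1$. Since $|E_u| \leq 2^mu_1\cdots u_m$, inequality $(2.4)$ at any point of the box gives $R_\rho \leq 4^mP_\rho$. Using this and $(2.5)$, we have the two bounds
\[ M_\rho \leq P_\rho^{-a}R_\rho \leq C(P_\rho R_\rho)^{(1-a)/2}, \qquad M_\rho \leq C\rho_0^{s_0}. \]
If $\beta < s_0$, choose $0 < \epsilon < 1$ with $(1 - \epsilon)s_0 > \beta$. A weighted geometric mean of the two bounds gives
\[ M_\rho\,\rho_0^{-\beta} \leq C\rho_0^{(1-\epsilon)s_0 - \beta}\,|\rho_1\cdots\rho_{2m}|^{\epsilon(1-a)/2}. \]
Every $|\rho_l|$ occurs here with a positive exponent and ranges over $1,\frac12,\frac14,\dots$. So the sum of $(2.8)$ over $\rho$ is bounded by a product of convergent geometric series, and $T$ is bounded from $L^p$ to $L^p_\beta$. This proves part 1.

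\section{The proof of part 2 of Theorem 1.1.}

We may assume $\beta > 0$. Write $Tf = f * \sigma$. By hypothesis, the continuous function $(1 + |\lambda|^2)^{\beta/2}\hat\sigma(\lambda)$ is an $L^p$ Fourier multiplier, and hence is bounded. Fix $0 < b < \min(\beta,1)$, so that $|\hat\sigma(\lambda)| \leq C|\lambda|^{-b}$. Writing the Gaussian as a Fourier integral, for $\epsilon > 0$ we get
\[ \int_{\R^m}e^{-(\gamma_n(t)/\epsilon)^2}K(t)\,dt = \frac{1}{2\sqrt\pi}\int_\R e^{-\tau^2/4}\,\hat\sigma(0,\dots,0,\tau/\epsilon)\,d\tau \leq C\epsilon^b. \tag{3.1} \]
Since $K \geq 0$, and $K > C_1w$ almost everywhere on $W$, it follows that
\[ \int_{\{t \in W :\ |\gamma_n(t)| \leq \epsilon\}}w(t)\,dt \leq C\epsilon^b. \tag{3.2} \]
Taking $\epsilon = 2^{-j}$ and summing shows that $|\gamma_n|^{-s}w$ is integrable near the origin for every $0 < s < b$. Hence $s_0 \geq b$, and so $s_0 \geq \min(\beta,1)$. As $s_0 < 1$, this forces $\beta \leq s_0$, which proves part 2.

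\section{References.}

\setlength{\parskip}{0.3em}

\noindent [BGZZ] S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, {\it A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

\noindent [BeL] J. Bergh, J. L\"ofstr\"om, {\it Interpolation spaces. An introduction}, Springer, Berlin, 1976.

\noindent [Bo\L] J. Bochnak, S. \L ojasiewicz, {\it A converse of the Kuiper-Kuo theorem}, in Proceedings of Liverpool Singularities Symposium I, 254-261, Lecture Notes in Math. {\bf 192}, Springer, Berlin, 1971.

\noindent [C] M. Christ, {\it Failure of an endpoint estimate for integrals along curves}, in Fourier analysis and partial differential equations, 163-168, CRC, Boca Raton, FL, 1995.

\noindent [ClM] R. Cluckers, D. J. Miller, {\it Bounding the decay of oscillatory integrals with a constructible amplitude function and a globally subanalytic phase function}, arXiv:1304.6102.

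\noindent [DM] L. van den Dries, C. Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. {\bf 84} (1996), 497-540.

\noindent [Gr] L. Grafakos, {\it Endpoint bounds for an analytic family of Hilbert transforms}, Duke Math. J. {\bf 62} (1991), 23-59.

\noindent [G1] M. Greenblatt, {\it $L^p$ Sobolev regularity for a class of Radon and Radon-like transforms of various codimension}, arXiv:1803.09679.

\noindent [G2] M. Greenblatt, {\it $L^p$ Sobolev regularity of averaging operators over hypersurfaces and the Newton polyhedron}, arXiv:1802.03814.

\noindent [G3] M. Greenblatt, {\it Hyperplane integrability conditions and smoothing for Radon transforms}, arXiv:1910.09107.

\noindent [LR] J.-M. Lion, J.-P. Rolin, {\it Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier {\bf 47} (1997), 859-884.

\noindent [MaSh] J. Ma\v{r}\'ikov\'a, M. Shiota, {\it Measuring definable sets in o-minimal fields}, arXiv:1402.4787.

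\noindent [M] C. Miller, {\it Expansions of the real field with power functions}, Ann. Pure Appl. Logic {\bf 68} (1994), 79-94.

\noindent [P] A. Parusi\'nski, {\it Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 27} (1994), 661-696.

\noindent [Se] A. Seeger, {\it Radon transforms and finite type conditions}, J. Amer. Math. Soc. {\bf 11} (1998), 869-897.

\noindent [St] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

\end{document}
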